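\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\GX}{\mathcal{G}\!X}
\newcommand{\CX}{\mathcal{C}\!X}
\newcommand{\Xss}{X^{\mathrm{ss}}}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\NN}{N}
\DeclareMathOperator{\Chow}{Chow}

\title{Chow quotients of convex varieties via transversality}
\author{Claude}
\date{Autonomous unpublished manuscript}

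\begin{document}

\begin{abstract}
We give short proofs of two theorems of Occhetta and Sol\'a Conde on the Chow quotient of a convex variety of Picard number~$1$ by an equalized $\C^*$-action: the quotient is smooth with simple normal crossing boundary, and its nef cone is spanned by pullbacks from the semigeometric quotients. Convexity forces opposite Bia{\l}ynicki-Birula cells to be transversal, and this reduces smoothness and normal crossings to a computation with blowups in coordinates. That part of the argument holds for any Picard number.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

An action of $\C^*$ on a projective variety $X$ has several quotients in the sense of geometric invariant theory (GIT, see \cite{MFK}). All of them are dominated by Kapranov's Chow quotient (\textit{cf.}~\cite{Kap}), whose points are the closures of the general orbits and their limits as cycles. We denote its normalization by $\CX$. Thaddeus \cite{Tha99} obtained in this way the spaces of complete collineations, quadrics and skew-forms, starting from ordinary and isotropic Grassmannians.

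Occhetta and Sol\'a Conde \cite{OSb} have shown that the main features of these classical spaces persist whenever $X$ is convex of Picard number $1$ and the action is equalized. Here a smooth projective variety is \emph{convex} if $\HH^1(\PP^1,f^*T_X)=0$ for all $f\colon\PP^1\to X$, and an action is \emph{equalized} if it is free outside its fixed locus. The purpose of this paper is to give simpler proofs of their two main results, \cite[Theorems~1.1 and~1.2]{OSb}. We obtain the first in the following more general form (see Theorem~\ref{thm:boundary} and Proposition~\ref{prop:onecomp}; the terminology is recalled in Section~\ref{sec:back}).

\begin{theorem}\label{thm:main1}
Consider a nontrivial equalized $\C^*$-action on a convex variety $X$. Then $\CX$ is smooth, and the reducible cycles form a simple normal crossing divisor in $\CX$, with one irreducible component for each inner fixed-point component of $X$. If $X$ has Picard number $1$ and the action has criticality $r$, the number of these components is $r-1$.
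\end{theorem}

For the second result (see Theorem~\ref{thm:nef}), let $Y_0$ and $Y_r$ be the sink and the source of the action, and let $\cL_{i,i}$ be the pullback to $\CX$ of any ample line bundle on the semigeometric quotient $\GX_{i,i}$.

\begin{theorem}\label{thm:main2}
Consider a nontrivial equalized $\C^*$-action of criticality $r$ on a convex variety $X$ of Picard number $1$. Then the classes of $\cL_{0,0},\dots,\cL_{r,r}$ span the nef cone of $\CX$, and
\[
\rho(\CX)=r+1-\sharp\{i\in\{0,r\}\mid \dim Y_i=0\}.
\]
\end{theorem}

Earlier work on convex varieties realizes $\CX$ as a fixed-point component in a larger moduli space of curves: the space of stable maps in \cite{MMW}, and the Hilbert scheme in \cite{ORSW,OSb}. In the last two papers, smoothness comes from the flatness of the family of cycles and the vanishing of obstructions, and normal crossings come from the Kodaira--Spencer map of a nodal curve. A separate study of birational modifications of $X$, called prunings, shows that every chain of orbits from the sink to the source occurs in $\CX$, and that $\CX$ is an iterated blowup. A theorem on extremal contractions then shows that the centers are smooth.

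We replace all of these steps by one induction, whose input is the following observation (Lemma~\ref{lem:trans}):
\begin{quote}
\emph{In a convex variety, the locus of points flowing to a given fixed point is transversal to every Bia{\l}ynicki-Birula cell of the opposite sign.}
\end{quote}
We build the inverse limit of the GIT quotients one wall at a time, each step being the base change of a smooth blowup. Moving only the last orbit of a chain, we see from the observation that the new center is smooth and transversal to the boundary already constructed. A degree count identifies the result with $\CX$.

The tower of fiber products is the one used by Thaddeus for Grassmannians in \cite[Section~5]{Tha99}, where the centers are described by linear algebra. He also pointed out the analogy with broken Morse flows \cite[Section~12]{Tha99}. Our observation says that convexity implies the transversality condition under which Austin and Braam \cite{AB} compactify spaces of flow lines; transversality of opposite cells also appears, as a hypothesis, in \cite{BB76}.

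In Picard number $1$ we borrow two ideas from Occhetta and Sol\'a Conde: the use of the induced action on a family of minimal rational curves \cite{OSa}, and the primal curves of \cite{OSb}. We prove what we need about both from a bound on weights (Lemma~\ref{lem:trans}\,(b)). In particular, we reprove that there is one fixed-point component for each critical value, and we do not need to classify invariant ruled surfaces or to intersect primal curves with the boundary.

The proofs of Theorems~\ref{thm:main1} and~\ref{thm:main2} use no result of \cite{MMW,ORSW,OSa,OSb}, but only the standard facts stated in Section~\ref{sec:back} and at the beginning of Section~\ref{sec:picone}. They are also independent of the homogeneity of convex rationally connected varieties, recently announced in \cite{JL}. We do not revisit the computation of $-K_{\CX}$ in \cite[Section~5]{OSb}.

\section{Background material}\label{sec:back}

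All varieties are defined over $\C$. Our notation follows \cite{OSb}.

\subsection{$\C^*$-actions}\label{ssec:actions}

Let $\C^*$ act on a smooth connected projective variety $X$. The \emph{sink} and the \emph{source} of a point $x$, or of its orbit, are
\[
x_-:=\lim_{t\to\infty}tx,\qquad x_+:=\lim_{t\to0}tx.
\]
For a set $S$ of fixed points we put $X^\pm(S):=\{x\mid x_\pm\in S\}$. For a fixed-point component $Y$, let $\nu^+(Y)$ and $\nu^-(Y)$ be the numbers of positive and of negative weights on $T_{X,y}$, $y\in Y$.

By the Bia{\l}ynicki-Birula theorem (see \cite{BB73,Car}), $Y$ is smooth, and $X^\pm(Y)$ is locally closed and is a locally trivial bundle over $Y$, whose fiber is $\C^{\nu^\pm(Y)}$ with a linear action. Moreover, the Betti numbers satisfy
\begin{equation}\label{eq:betti}
b_k(X)=\sum_Y b_{k-2\nu^+(Y)}(Y)=\sum_Y b_{k-2\nu^-(Y)}(Y).
\end{equation}
Exactly one component has $\nu^+=0$. It contains $x_-$ for general $x$, and is called the \emph{sink} of $X$. Likewise, the \emph{source} of $X$ is the only component with $\nu^-=0$. The other components are called \emph{inner}.

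From now on the action on $X$ is nontrivial and equalized. Fix an ample linearized line bundle $L$, and let $\mu(y)$ be its weight at a fixed point $y$. If $x$ is not fixed, the \emph{orbit map} $f\colon\PP^1\to X$, $f(t)=tx$, is birational onto its image, so
\begin{equation}\label{eq:deg}
L\cdot\overline{\C^*x}=\mu(x_+)-\mu(x_-).
\end{equation}
We normalize the linearization so that the values of $\mu$, called \emph{critical values}, are $0=a_0<\dots<a_r$. The integer $r$ is the \emph{criticality}. Let $Y_i$ be the union of the fixed-point components of weight $a_i$. By \eqref{eq:deg}, $Y_0$ is the sink and $Y_r$ is the source.

A \emph{chain} is a sequence of $1$-dimensional orbits in which the source of each orbit is the sink of the next. Since $\nu^\pm>0$ on inner components, every fixed point is joined by (possibly empty) chains to $Y_0$ and to $Y_r$.

\subsection{Quotients}\label{ssec:quot}

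For $j\in\{i,i+1\}$, the Hilbert--Mumford criterion shows that
\[
\Xss_{i,j}:=\{x\in X\mid \mu(x_-)\le a_i,\ \mu(x_+)\ge a_j\}
\]
is the open set of semistable points of a fractional linearization of $L$. It therefore has a projective good quotient $\GX_{i,j}$ (see \cite{MFK}).

The map $\Xss_{i,i+1}\to\GX_{i,i+1}$ is a principal $\C^*$-bundle, so the \emph{geometric} quotient $\GX_{i,i+1}$ is smooth. The points of the \emph{semigeometric} quotient $\GX_{i,i}$ are the points of $Y_i$ and the orbits with $\mu(x_-)<a_i<\mu(x_+)$. In particular, $\GX_{0,0}=Y_0$ and $\GX_{r,r}=Y_r$. The natural morphisms
\[
\GX_{i-1,i}\longrightarrow\GX_{i,i}\longleftarrow\GX_{i,i+1}
\]
send an orbit to its limit point in $Y_i$ if it has one, and to itself otherwise. They are isomorphisms over the complement of $Y_i$.

We denote by $\overline{\CX}\subset\Chow(X)$ the closure of the image of the rational map $x\mapsto\overline{\C^*x}$. As in \cite{OSb}, $\CX$ is the normalization of $\overline{\CX}$.

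\subsection{Local coordinates}\label{ssec:local}

Let $y\in Y_i$ and $V:=T_{X,y}$. By Luna's slice theorem \cite{Luna}, $y$ has a neighborhood $U\subset\Xss_{i,i}$, the inverse image of an affine open subset of $\GX_{i,i}$, with an equivariant map $U\to V$ that is the base change of an \'etale map $U\git\C^*\to V\git\C^*$. We may assume that the fiber over $0$ is $\{y\}$. Being open and invariant, $U$ contains $X^\pm(y)$.

As the action is equalized, $V$ has linear coordinates, in three groups $v=(v_a)$, $w=(w_b)$, $z=(z_c)$, such that $t(v,w,z)=(tv,t^{-1}w,z)$. We use them as \'etale coordinates on $U$, where
\begin{equation}\label{eq:cells}
X^+(Y_i)=\{w=0\},\qquad X^-(Y_i)=\{v=0\},\qquad X^-(y)=\{v=0,\ z=0\}.
\end{equation}

For $0<i<r$, let $Z_i\subset\GX_{i-1,i}$ be the closed set of orbits with source in $Y_i$. By \eqref{eq:cells} it is smooth, and its part over a component $Y\subset Y_i$ has codimension $\nu^-(Y)>0$. The next statement is the usual description of a wall crossing (\textit{cf.}~\cite{BP,Tha96}); we include the computation.

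\begin{lemma}\label{lem:wall}
For $0<i<r$, the scheme $W_i:=\GX_{i-1,i}\times_{\GX_{i,i}}\GX_{i,i+1}$ is the blowup of $\GX_{i-1,i}$ along $Z_i$.
\end{lemma}

\begin{proof}
The claim is \'etale local on $\GX_{i,i}$ and is clear away from $Y_i$. We may thus replace the three quotients by $\{v\neq0\}/\C^*$, $V\git\C^*$ and $\{w\ne0\}/\C^*$. A typical chart of the first consists of the points $(v,w,z)$ with $v_1=1$, and a typical chart of the last consists of the points $(v',w',z')$ with $w'_1=1$. The invariants are generated by $z$ and the products $v_aw_b$, so the fiber product has equations $z=z'$, $v_aw_b=v'_aw'_b$. Setting $e:=w_1$, these generate the same ideal as
\begin{equation}\label{eq:chart}
z=z',\qquad w=ew',\qquad v'=ev.
\end{equation}
This is a standard chart, with coordinates $(v,w',e,z)$, of the blowup of $\{w=0\}$.
\end{proof}

\section{Chow quotients of convex varieties}\label{sec:convex}

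In this section the Picard number is arbitrary.

\begin{setup}\label{set:convex}
The variety $X$ is convex and carries a nontrivial equalized $\C^*$-action, of criticality $r$ with respect to an ample line bundle $L$.
\end{setup}

Note that $f^*T_X$ is globally generated for every $f\colon\PP^1\to X$, since a negative summand would have nonzero $\HH^1$ after pullback by a double cover of $\PP^1$.

\subsection{Transversality of the cells}

Part (a) of the next lemma is the only use of convexity in this section. Part (b) will be needed in Section~\ref{sec:picone}.

\begin{lemma}\label{lem:trans}
Let $x\in X$ be a nonfixed point with $x_+\in Y_k$, and let $f$ be its orbit map.
\begin{enumerate}[label={\rm(\alph*)}]
\item The tangent spaces of $X^-(x_-)$ and $X^+(Y_k)$ at $x$ span $T_{X,x}$.
\item The weights on $\HH^0(\PP^1,f^*T_X)$ are nonpositive on the subspace of sections vanishing at $0$, and nonnegative on the subspace of sections vanishing at $\infty$.
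\end{enumerate}
\end{lemma}

\begin{proof}
Let $s\in\HH^0(\PP^1,f^*T_X)$ be an eigenvector of weight $m$, and put $\xi:=s(1)\in T_{X,x}$. Then $t^ms(t)=t_*\xi$ for all $t\in\C^*$. In the coordinates of Section~\ref{ssec:local}, centered at either $x_+$ or $x_-$, this reads
\[
t^ms(t)=\bigl(t\,dv(\xi),\ t^{-1}dw(\xi),\ dz(\xi)\bigr).
\]
If $m\ge0$, the left-hand side is bounded as $t\to0$. Hence $dw(\xi)=0$ in the chart at $x_+$, and $\xi$ is tangent to $X^+(Y_k)$ by \eqref{eq:cells}. If $m<0$, the left-hand side tends to zero as $t\to\infty$. Hence $dv(\xi)=0$ and $dz(\xi)=0$ in the chart at $x_-$, and $\xi$ is tangent to $X^-(x_-)$. Since $f^*T_X$ is globally generated, the vectors $\xi$ span $T_{X,x}$, and (a) follows.

If $s(0)=0$ and $m>0$, the left-hand side vanishes to order at least $2$ at $t=0$. This forces $\xi=0$, hence $s=0$. The argument at $\infty$ is symmetric, and (b) follows.
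\end{proof}

\subsection{Smoothness of the inverse limit}

\begin{construction}\label{con:tower}
Define projective schemes $P_1,\dots,P_r$ by
\[
P_1:=\GX_{0,1},\qquad P_{k+1}:=P_k\times_{\GX_{k,k}}\GX_{k,k+1}=P_k\times_{\GX_{k-1,k}}W_k,
\]
the fiber products being taken along the last projection $\pi_k\colon P_k\to\GX_{k-1,k}$. A point of $P_k$ is a sequence $c=(O_1,\dots,O_k)$ of orbits $O_i\subset\Xss_{i-1,i}$ such that, for each $i<k$, either
\begin{itemize}
\item $O_i=O_{i+1}$, or
\item the source of $O_i$ lies in $Y_i$ and is the sink of $O_{i+1}$.
\end{itemize}
In the second case, which occurs exactly when $O_i\in Z_i$, we say that $c$ \emph{breaks at $i$}. For $i<k$ we denote by $E_i\subset P_k$ the scheme-theoretic inverse image of $Z_i$.
\end{construction}

\begin{proposition}\label{prop:tower}
In the situation of Setup~\ref{set:convex}, every $P_k$ is smooth and irreducible, and $E_1,\dots,E_{k-1}$ are smooth divisors in $P_k$ meeting transversally. For $k<r$, the map $\pi_k$ is transversal to $Z_k$, and $P_{k+1}$ is the blowup of $P_k$ along $\pi_k^{-1}(Z_k)$.
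\end{proposition}

\begin{proof}
The first assertion holds for $k=1$; assume it for some $k<r$. By Lemma~\ref{lem:wall}, $P_{k+1}\to P_k$ is an isomorphism away from $\pi_k^{-1}(Z_k)$. Let us then take $c=(O_1,\dots,O_k)$ with $O_k\in Z_k$. Let $J$ be the set of indices at which $c$ breaks, and let $e_i$ be a local equation of $E_i$ at $c$, for $i\in J$. Let $g_1,\dots,g_\nu$ be the pullbacks by $\pi_k$ of local equations of $Z_k$, where $\nu$ is the codimension of $Z_k$ at $O_k$. We claim that
\begin{equation}\label{eq:claim}
de_i\ (i\in J),\ dg_1,\dots,dg_\nu\quad\text{are linearly independent at }c.
\end{equation}

Put $j:=\max(J\cup\{0\})$. Then $O_{j+1}=\dots=O_k$, and the sink $y$ of this orbit lies in $Y_j$. The open subset $F:=X^-(y)\cap\Xss_{k-1,k}$ of $X^-(y)$ is contained in $\Xss_{i-1,i}$ for $j<i\le k$. Moving the last orbit inside $F$, we get a morphism
\[
\iota\colon F\longrightarrow P_k,\qquad x\longmapsto(O_1,\dots,O_j,\C^*x,\dots,\C^*x),
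\]
which sends the points of $O_k$ to $c$. The functions $e_i\circ\iota$ vanish identically, because $O_1,\dots,O_j$ do not move. The functions $g_a\circ\iota$ are the restrictions to $X^-(y)$ of local equations of $X^+(Y_k)$, so their differentials are independent at the points of $O_k$, by Lemma~\ref{lem:trans}\,(a). Thus a linear relation among the forms in \eqref{eq:claim} cannot involve the $dg_a$. The $de_i$ are independent by induction, and the claim is proved.

Consequently, the $e_i$ and the $g_a$ are part of a system of local coordinates at $c$. By Lemma~\ref{lem:wall}, over a neighborhood of $c$ we have
\[
P_{k+1}=\{g_a\lambda_b=g_b\lambda_a\ \text{ for all }a,b\}\subset P_k\times\PP^{\nu-1},
\]
which is the blowup of the coordinate subspace $g_1=\dots=g_\nu=0$. Hence $P_{k+1}$ is smooth, and it is irreducible since $\nu>0$. In the chart $\lambda_a\ne0$ the divisor $E_k$ has equation $g_a=0$, and $g_a$ together with the $e_i$ is again part of a system of coordinates. This completes the induction.
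\end{proof}

\subsection{Boundary divisors}

For $c\in P_r$, let $C_c$ be the sum of the closures of the distinct orbits occurring in $c$. The map $c\mapsto C_c$ is a bijection between $P_r$ and the set of chains from $Y_0$ to $Y_r$. By \eqref{eq:deg}, all these cycles have $L$-degree $a_r$.

The isomorphism in the next statement can also be deduced from the general comparison of Chow and limit quotients in \cite{BHK}, but a direct argument identifies the cycles as well.

\begin{theorem}\label{thm:boundary}
In the situation of Setup~\ref{set:convex}, the map $c\mapsto C_c$ induces an isomorphism $P_r\simeq\CX$. Thus $\CX$ is smooth, and the reducible cycles form the simple normal crossing divisor $E_1+\dots+E_{r-1}$. The irreducible components of $E_i$ correspond bijectively to those of $Y_i$.
\end{theorem}

\begin{proof}
For general $c\in P_r$, the cycle $C_c$ is the closure of a general orbit. We get a dominant rational map $P_r\dashrightarrow\overline{\CX}$; let $G\subset P_r\times\overline{\CX}$ be the closure of its graph. Take $(c,D)\in G$, with $c=(O_1,\dots,O_r)$, and write it as a limit, in the Euclidean topology, of points $(c_m,C_{c_m})$ of the graph. The map $\Xss_{i-1,i}\to\GX_{i-1,i}$ is open, so each point of $O_i$ is a limit of points of the curves $C_{c_m}$, and therefore lies on $D$. Then $D-C_c$ is effective of degree zero, that is, $D=C_c$.

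It follows that $G\to P_r$ is bijective, hence an isomorphism by Zariski's main theorem. So $c\mapsto C_c$ is a bijective morphism from the smooth projective variety $P_r$ onto $\overline{\CX}$, and it must be the normalization. The cycle $C_c$ is reducible precisely when $c$ breaks at some index, so the second assertion follows from Proposition~\ref{prop:tower}.

Finally, let $Y$ be a component of $Y_i$, $0<i<r$. The chains passing through $Y$ form a nonempty open and closed subset $E_Y\subset E_i$. Since the $E_j$ meet transversally, the chains with only two orbits are dense in $E_Y$. They form the image of the open subset
\[
\{(x,x')\mid x_-\in Y_0,\ x'_+\in Y_r\}\subset X^+(Y)\times_YX^-(Y).
\]
The right-hand side is an affine bundle over $Y$, so $E_Y$ is irreducible.
\end{proof}

\begin{remark}\label{rem:scheme}
Over the chart \eqref{eq:chart}, the curves $C_c$ are given near $Y_i$ by $\{(\alpha v,\beta w',z)\mid\alpha\beta=e\}$. The local equation $e$ of $E_i$ is thus the smoothing parameter of the node. Therefore $\sum E_i$ is the locus of singular curves also with its natural scheme structure.
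\end{remark}

\begin{remark}\label{rem:partial}
The proof of Proposition~\ref{prop:tower} works equally well if the tower starts at $\GX_{i,i+1}$ instead of $\GX_{0,1}$. In Picard number $1$, the resulting varieties are the partial Chow quotients $\CX_{i,j}$, by \cite[Theorem~1.1 and Corollary~7.1]{ORSW}. This recovers their smoothness, which is proved in \cite[Section~3.2]{OSb} by means of Mori theory.
\end{remark}

\section{Convex varieties of Picard number 1}\label{sec:picone}

To finish the proof of Theorem~\ref{thm:main1} we have to show that, in Picard number $1$, every $Y_i$ is irreducible. The same argument will provide the curves needed for Theorem~\ref{thm:main2}.

\begin{setup}\label{set:picone}
In addition to Setup~\ref{set:convex}, assume that $\rho(X)=1$. Let $d$ be the least $L$-degree of a rational curve in $X$, and let $\cM$ be an irreducible component of the normalized space of rational curves of degree $d$. We write $p\colon\cU\to\cM$ for the universal $\PP^1$-bundle, $q\colon\cU\to X$ for the evaluation, and $C_u$ for the fiber of $p$ through $u\in\cU$.
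\end{setup}

The action lifts to $\cM$ and $\cU$, making $p$ and $q$ equivariant. We will use the following standard facts, for which we refer to \cite[Sections~II.2, II.3, II.5, IV.4]{Kol} and \cite[Chapters~3--5]{Deb}.

\begin{enumerate}[label=(R\arabic*),ref=R\arabic*]
\item\label{R1} Being uniruled of Picard number $1$, $X$ is Fano. Hence it is simply connected and $b_2(X)=1$.
\item\label{R2} Since $d$ is minimal and all rational curves are free, $\cM$ is smooth and projective and $q$ is smooth. The tangent space at $u$ to the fiber of $q$ is naturally a quotient of $\HH^0(C_u,q^*T_X(-u))$. The fibers of $q$ are connected, because the finite part of its Stein factorization is \'etale, hence trivial by (\ref{R1}).
\item\label{R3} Since $\cM$ is proper and covering and $\rho(X)=1$, any two points of $X$ lie on a connected union of finitely many curves of $\cM$.
\item\label{R4} By bend-and-break, only finitely many rational curves of degree $d$ pass through two given distinct points.
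\end{enumerate}

\subsection{Fixed-point components}

Let us call a fixed point $u\in\cU$ \emph{descending} if the weight on $T_{C_u,u}$ is positive, and \emph{ascending} if it is negative. In both cases $q_{|C_u}$, which is birational onto its image, is the orbit map of a nonfixed point. In the first case $u=0$ and $q(u)$ is the source of the orbit; in the second, $u=\infty$ and $q(u)$ is its sink.

For a fixed-point component $Y\subset X$, the variety $\cU_Y:=q^{-1}(Y)$ is smooth, projective and connected by (\ref{R2}), so it has a sink and a source.

\begin{lemma}\label{lem:sink}
The set of descending points of $\cU_Y$ is either empty or equal to the sink of $\cU_Y$. The set of ascending points is either empty or equal to the source.
\end{lemma}

\begin{proof}
Let $u\in\cU_Y$ be descending. The space $T_{\cU_Y,u}$ is an extension of $T_{Y,q(u)}$, which has weight zero, by the tangent space to the fiber of $q$. By (\ref{R2}) and Lemma~\ref{lem:trans}\,(b), it has no positive weights. So $u$ lies in the sink. The weight of the line bundle $T_{\cU/\cM}$ is constant along the sink, hence all of its points are descending. The other case is symmetric.
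\end{proof}

We can now give a short proof of the following result (\textit{cf.}~\cite[Theorem~5.3]{OSa}). Together with Theorem~\ref{thm:boundary}, it proves Theorem~\ref{thm:main1}.

\begin{proposition}\label{prop:onecomp}
In the situation of Setup~\ref{set:picone}, every $Y_i$ is irreducible and $a_i=id$. For $i=1,\dots,r$, some curve of $\cM$ is the closure of an orbit joining $Y_{i-1}$ to $Y_i$.
\end{proposition}

\begin{proof}
Consider the graph whose vertices are the fixed-point components, two of them being adjacent if they are joined by an orbit whose closure belongs to $\cM$. By \eqref{eq:deg}, the weights of adjacent vertices differ by $d$.

A vertex $Y$ has at most one neighbor of smaller weight. Indeed, the descending points $u\in\cU_Y$ form a connected set by Lemma~\ref{lem:sink}, and the second fixed point of $C_u$ varies continuously with $u$, so its image stays in one fixed-point component. In the same way, $Y$ has at most one neighbor of larger weight.

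The graph is also connected. Join two given fixed points by curves $\ell_1,\dots,\ell_m$ of $\cM$, each meeting the next, as in (\ref{R3}). The limits $\lim_{t\to0}t\ell_j\in\cM$ are invariant curves that still join the two points in this way. Consecutive ones meet in a closed invariant set, hence at a fixed point, and each of them either lies in a fixed-point component or gives an edge.

The graph is therefore a path starting at $Y_0$, along which the weight increases by $d$ at each step.
\end{proof}

We may now write $\nu_i^\pm:=\nu^\pm(Y_i)$. Formula \eqref{eq:betti} and (\ref{R1}) give
\begin{equation}\label{eq:b2}
1=b_2(Y_0)+\sharp\{i\mid\nu_i^+=1\}=b_2(Y_r)+\sharp\{i\mid\nu_i^-=1\}.
\end{equation}
In particular, for $i\in\{0,r\}$ we have $b_2(Y_i)=1$ unless $Y_i$ is a point.

\subsection{Primal curves}

Let $\varphi_i\colon\CX=P_r\to\GX_{i,i}$ be the natural maps, and set
\[
I:=\{1,\dots,r-1\}\cup\{i\in\{0,r\}\mid\dim Y_i>0\}.
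\]
The next lemma extracts from the construction of primal curves in \cite[Section~3.3]{OSb} the only property that we need.

\begin{lemma}\label{lem:primal}
For every $i\in I$ there is an irreducible curve $\Gamma_i\subset\CX$ that is contracted by all the $\varphi_j$ with $j\ne i$, but not by $\varphi_i$.
\end{lemma}

\begin{proof}
It suffices to find a set of chains on which $\varphi_j$ is constant for $j\ne i$, while $\varphi_i$ takes infinitely many values. The fiber of $(\varphi_j)_{j\ne i}$ containing this set then contains a curve as required.

Assume first that $0<i<r$, and take a general point $u\in\cU_{Y_i}$, with $y:=q(u)$. By Proposition~\ref{prop:onecomp} and Lemma~\ref{lem:sink}, $u_-$ is descending and $u_+$ is ascending. Hence $\ell_-:=q(C_{u_-})$ joins a point $y'\in Y_{i-1}$ to $y$, and $\ell_+:=q(C_{u_+})$ joins $y$ to a point $y''\in Y_{i+1}$. Put $\ell:=q(C_u)$, and consider the irreducible invariant projective surface
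\[
S:=q\bigl(p^{-1}(\overline{\C^*p(u)})\bigr)=\ell_-\cup\ell_+\cup\bigcup_{t\in\C^*}t\ell .
\]
A fixed point lying on one translate of $\ell$ lies on all of them, hence on $\ell_\pm$. So $y',y,y''$ are the only fixed points of $S$. The open sets $\Xss_{i-1,i}$ and $\Xss_{i,i+1}$ meet $\ell_-$ and $\ell_+$, respectively. A general point of $S$ thus belongs to both, and must have sink $y'$ and source $y''$. We obtain infinitely many orbits from $y'$ to $y''$, and they are distinct points of $\GX_{i,i}$. Adding to all of them the same chain from $Y_0$ to $y'$ and the same chain from $y''$ to $Y_r$, we get the required set.

Assume now that $i=0\in I$. Then $\nu_1^+\ge2$ by \eqref{eq:b2}, so a given point $y\in Y_1$ is the source of infinitely many orbits. Their closures have degree $d$, so by (\ref{R4}) they have infinitely many different sinks in $Y_0=\GX_{0,0}$. We add to all of them the same chain from $y$ to $Y_r$. The case $i=r$ is symmetric.
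\end{proof}

\section{Nef and Mori cones}\label{sec:nef}

Recall that $\cL_{i,i}$ is the pullback by $\varphi_i$ of an ample line bundle. It is nef, and it is trivial if $i\notin I$. Theorem~\ref{thm:main2} is therefore contained in the following statement.

\begin{theorem}\label{thm:nef}
In the situation of Setup~\ref{set:picone}, we have $\rho(\CX)=\sharp I$. The nef cone of $\CX$ is spanned by the classes of the $\cL_{i,i}$, $i\in I$, and the Mori cone by the classes of the $\Gamma_i$, $i\in I$.
\end{theorem}

\begin{proof}
The variety $P_1=\GX_{0,1}$ is a $\PP^{\nu_0^--1}$-bundle over $Y_0$. By Proposition~\ref{prop:tower}, $P_{k+1}\to P_k$ is a blowup with smooth center of codimension $\nu_k^-$. The center is irreducible, since it is the image of $E_k\subset\CX$. So each index $k=0,\dots,r-1$ increases the second Betti number by one, unless $\nu_k^-=1$, in which case the corresponding map is an isomorphism. Using \eqref{eq:b2}, we get
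\[
\rho(\CX)\le b_2(\CX)=b_2(Y_0)+r-\sharp\{k\mid\nu_k^-=1\}=r-1+b_2(Y_0)+b_2(Y_r)=\sharp I.
\]

On the other hand, by Lemma~\ref{lem:primal} the matrix $(\cL_{i,i}\cdot\Gamma_j)_{i,j\in I}$ is diagonal with positive diagonal entries. Hence $\rho(\CX)=\sharp I$, and the classes of the $\cL_{i,i}$ and of the $\Gamma_i$, $i\in I$, are dual bases of $\NN^1(\CX)$ and $\NN_1(\CX)$, up to positive factors. If a class $\sum_{i\in I}c_i[\cL_{i,i}]$ is nef, intersecting it with $\Gamma_i$ gives $c_i\ge0$; the converse holds because the $\cL_{i,i}$ are nef. This describes the nef cone, and the Mori cone is its dual.
\end{proof}

\end{document}
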